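# A short proof of the strong terminal embedding into spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkin, Filtser and Neiman proved that a graph with $n$ vertices and $k$ terminals has a random spanning tree with expected stretch $\tilde O(\log k)$ on every pair containing a terminal and $\tilde O(\log n)$ on every pair. We prove this from scratch, with slightly better bounds, using two elementary lemmas and one telescoping sum. A separate argument then gives the optimal bounds $O(\log k)$ and $O(\log n)$.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and positive edge lengths. Let $K\subseteq V$ be a nonempty set of $k$ terminals. Every spanning tree $T$ satisfies $d_T\ge d_G$. A random spanning tree has *strong terminal distortion* $(\alpha,\beta)$ if

$$\mathbb E\,d_T(x,y)\le\alpha\, d_G(x,y)\quad(x\in K,\ y\in V),\qquad \mathbb E\,d_T(x,y)\le\beta\, d_G(x,y)\quad(x,y\in V).$$

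Logarithmic factors inside $O(\cdot)$ are understood to be at least $1$.

### Previous results

Elkin, Filtser and Neiman [EFN, Theorem 11 of the arXiv version] obtained strong terminal distortion $(\tilde O(\log k),\tilde O(\log n))$. Their proof gives $O(\log N\log\log N\log\log\log N)$ for $N=k$ and $N=n$ respectively. They single this out as perhaps the most technically involved result of their paper, and it is the theorem treated here. We do not revisit their transformations for normed spaces, whose proofs are already short. I know of no other proof of the theorem and no improvement of it.

Without terminals, Alon, Karp, Peleg and West [AKPW] proved the lower bound $\Omega(\log n)$. Abraham and Neiman [AN] obtained $O(\log n\log\log n)$ by petal decompositions. A recent construction by perturbed shortest paths gives $O(\log^5n)$ for polynomially bounded integer lengths [DHP+].

Hajiaghayi [H] recently obtained the optimal $O(\log n)$. He bounds weighted sums over edges and passes to a distribution by duality. His main theorem has no terminal guarantee. Terminal pairs also cannot simply be handled edge by edge, since most edges of a path leaving a terminal need not touch a terminal.

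For trees that need not be subgraphs, $(O(\log k),O(\log n))$ is known [EFN, EFN2], building on [FRT].

### What is new

The main contribution is a short, self-contained proof of the theorem of [EFN], in the following slightly stronger form.

**Theorem 1.** *There is a random spanning tree with strong terminal distortion $(O(\log k\log\log k),\,O(\log n\log\log n))$.*

The entire proof is in Sections 2 and 3. We repeatedly cut a piece of the graph in two. The expected cost of a cut to a pair $(x,y)$ is bounded by the expected decrease in the logarithm of the mass of the piece containing $x$. These decreases telescope.

The proof in [EFN] imports the structural properties of petal decompositions from [AN]. It then needs separate phases for terminals and non-terminals, an interval-adjustment routine, two kinds of contraction to limit the number of relevant levels, and two reverse inductions over residue classes of levels. Here Lemma 3 replaces the imported theory, and the other steps disappear.

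Section 4, which is not needed for Theorem 1, chooses the cuts differently and removes the remaining loss.

**Theorem 2.** *For every positive probability measure $\mu$ on $V$ there is a random spanning tree $T$ such that, for all $x,y\in V$,*

$$\mathbb E\,d_T(x,y)\le C\log\frac{2}{\mu(x)}\cdot d_G(x,y),$$

*where $C$ is an absolute constant.*

Taking $\mu$ to be the average of the uniform measures on $K$ and $V$ gives strong terminal distortion $(O(\log k),O(\log n))$. Both bounds are optimal by [AKPW]; for the first, attach $n-k$ leaves to a hard graph on $k$ terminals. Given an ordering $x_1,\dots,x_n$, taking $\mu(x_j)$ proportional to $j^{-2}$ gives expected stretch $O(\log j)$ on all pairs containing $x_j$. To my knowledge, both consequences are new for spanning trees.

### Sources of ideas

The cuts in Section 2 are the petals of [AN], written as level sets of one function. Halving the lengths along a path also comes from [AN], which builds on [ABN]. That petals can be removed one at a time is observed in [ACE+], and [H] also resets the halving in each piece.

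Lemma 4 combines Seymour's doubly exponential pigeonhole argument [S] with Bartal's truncated exponential radii [B]. Both are also used in [EFN]. Further credits for Theorem 2 appear in Section 4.

### Notation

For $X\subseteq V$, let $d_X$ be the shortest-path metric of $G[X]$, and let $B_X(v,s)$ be a closed ball in that metric.

We use one fact about an exponential variable $\xi$ of rate $\lambda$ conditioned to lie in $[0,\ell]$, where $\lambda\ell\ge1$. Its density at $s\in[0,\ell]$ is

$$\frac{\lambda e^{-\lambda s}}{1-e^{-\lambda\ell}}=\lambda\Big(\Pr[\xi>s]+\frac1{e^{\lambda\ell}-1}\Big)\le\lambda\big(\Pr[\xi>s]+2e^{-\lambda\ell}\big).\tag{1}$$

Events of probability zero are ignored.

## 2. Cutting a piece in two

A *piece* is a connected vertex set $X$ together with a shortest path $P$ of $G[X]$. The path runs from a *root* $o$ to a *tip* $b$, and $o=b$ is allowed.

Let $\rho$ be the metric of $G[X]$ after halving the lengths of the edges of $P$. The *height* of $x$ is $h(x)=\rho(o,x)$. Since $d_X/2\le\rho\le d_X$, the path $P$ is also $\rho$-shortest. A spanning tree $T$ of $G[X]$ is *good* if it contains $P$ and

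$$d_T(o,x)\le4h(x)\qquad\text{for all }x\in X.$$

Tree distances always use the original lengths.

A *target* is a vertex $t\ne o$ of one of two types, each with an associated path $S$:

- **(a)** $t=b$. In this case let $S=P$.
- **(b)** $h(t)\ge2h(b)$. In this case let $S$ be a $\rho$-shortest path from $o$ to $t$.

Every vertex $v\neq o$ yields a target $t(v)$ of height at least $h(v)/2$: take $v$ if $h(v)\ge2h(b)$, and take $b$ otherwise.

Given a target $t$, define

$$f(x)=\max_{p\in S}\big(2h(x)-h(p)-2\rho(p,x)\big).$$

The triangle inequality gives

$$f\le h\text{ on }X,\qquad f=h\text{ on }S,\qquad |f(x)-f(y)|\le4d_X(x,y).\tag{2}$$

For a *threshold* $r$ with $h(t)/2\le r<h(t)$, cut $X$ into

$$U=\{f\le r\}\ni o\qquad\text{and}\qquad W=\{f>r\}\ni t.$$

By (2), the path $S$ crosses from $U$ to $W$ exactly once, along an edge $q'q$ with $h(q')\le r<h(q)$. Call this edge the *link*.

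**Lemma 3.** *The pairs $(U,P\cap U)$ and $(W,S\cap W)$ are pieces, rooted at $o$ and $q$. Their heights satisfy $h_U=h$ on $U$ and $h_W\le h-h(t)/4$ on $W$. Joining good trees of these two pieces by the link gives a good tree of $X$.*

*Proof.* If $z$ lies on a $\rho$-shortest path from $o$ to $x$, then $h(x)=h(z)+\rho(z,x)$, so $f(z)\le f(x)$. Thus $U$ contains all $\rho$-shortest paths from $o$ to its vertices. It follows that $U$ is connected, $P\cap U$ is an initial segment of $P$, and $h_U=h$.

Let $x\in W$, and let $p\in S$ attain the maximum in $f(x)$. Then

$$\rho(p,x)<h(x)-\frac{h(p)+r}{2}.\tag{3}$$

Every $z$ on a $\rho$-shortest path from $p$ to $x$ satisfies $h(z)-\rho(p,z)\ge h(x)-\rho(p,x)$, so $f(z)\ge f(x)$. This path, including $p$, therefore lies in $W$. In particular $W$ is connected. Let $T$ denote the joined tree.

*Type (a).* Here $S\cap W$ is a final segment of $P$. It is therefore a shortest path, and the same edges of $G[W]$ are halved as before. By (3) and $h(p)\le h(t)\le2r$,

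$$h_W(x)\le h(p)-h(q)+\rho(p,x)\le h(x)-h(q)+\frac r2\le h(x)-\frac{h(q)}2 .$$

The tree $T$ contains $P$, so $d_T(o,q)=2h(q)$.

*Type (b).* On $P$ we have $f\le h\le h(b)\le r$. So $P$ lies in $U$, and $T$ contains it. Neither the link nor any edge of $G[W]$ was halved, so $S\cap W$ is a shortest path in the original lengths. It is halved in the new piece, and (3) gives

$$h_W(x)\le\frac{h(p)-h(q)}2+\rho(p,x)\le h(x)-\frac{h(q)+r}2 .$$

Also $d_T(o,q)\le4h(q')+\big(h(q)-h(q')\big)\le2\big(h(q)+r\big)$.

In both cases $h_W(x)\le h(x)-h(t)/4$ and

$$d_T(o,x)\le d_T(o,q)+4h_W(x)\le4h(x).$$

For $x\in U$ the required bound follows from $h_U=h$. ∎

Start with the piece $V$ and any one-vertex path, and cut in any manner until only singletons remain. The links form a spanning tree $T$. By Lemma 3 and induction, $T$ restricts to a good tree on every piece that ever occurs. Hence in every such piece $X$,

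$$d_T(x,y)\le4h(x)+4h(y)\qquad(x,y\in X).\tag{4}$$

It remains only to choose the targets and thresholds.

## 3. Proof of Theorem 1

Let $\mu$ be the average of the uniform probability measures on $K$ and $V$. Then $\mu(x)\ge1/(2k)$ for terminals and $\mu(x)\ge1/(2n)$ for all vertices. Put

$$J_N=\lceil\log_2\log_2(4N)\rceil+1 .$$

The next lemma concerns only weighted points on a line.

**Lemma 4.** *Let $X\subseteq V$ and $g:X\to\mathbb R$, with $\min g\le-1$ and $\max g\ge1$. There is a random $u\in(-1,1)$ with the following property. Let $N\in\{k,n\}$ and $J=J_N$, and let $x\in X$ have $\mu(x)\ge1/(2N)$. Then every interval $I\ni g(x)$ of length $|I|\le1/(8J2^J)$ satisfies*

$$\Pr[u\in I]\le24J\,|I|\cdot\mathbb E\ln\frac{\mu(X)}{\mu(X')},$$

*where $X'$ is whichever of $\{g\le u\}$ and $\{g>u\}$ contains $x$.*

*Proof.* Let $\nu=\mu/\mu(X)$ on $X$. Our $u$ will have a density, so by the symmetry $g\mapsto-g$ we may assume $\nu\{g<0\}\le1/2$.

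Put $\varepsilon_i=1/(2J_k)$ for $1\le i\le J_k$, and $\varepsilon_i=1/(2J_n)$ for $J_k<i\le J_n$. Let $s_0=0$ and $s_i=s_{i-1}-\varepsilon_i$. All these points exceed $-1$. Take the least $i$ such that

$$\nu\{g<s_i\}>2^{-2^i}.$$

Such an $i\le J_n$ exists because the left side is always at least $1/(2n)$. Also $i\ge1$.

Put $M=2^{-2^{i-1}}$, $L=\ln(1/M)$ and $\lambda=3L/\varepsilon_i$. Let $u=s_i+\xi$, where $\xi$ is exponential of rate $\lambda$ conditioned to lie in $[0,\varepsilon_i]$. By the choice of $i$,

$$M^2\le\nu\{g\le u\}\le M.$$

Now fix $N$, $x$ and $I$. If $i>J$, then $\nu\{g<s_{J-1}\}\le2^{-2^{J-1}}<\nu(x)$, so $g(x)\ge s_{J-1}$. Since $u\le s_J$ and $|I|<\varepsilon_J$, we get $\Pr[u\in I]=0$.

Suppose instead that $i\le J$. Then $\varepsilon_i\ge1/(2J)$ and $L\le2^{J-1}$, so $\lambda\le6JL$ and $\lambda|I|\le1/2$. Write $\Gamma=\mathbb E\ln(1/\nu(X'))$. The logarithm is at least $L$ when $u>g(x)$, and it is always at least $M^2$. Using $LM\le1/e$, we get

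$$\Gamma\ge L\Pr[u>g(x)]\qquad\text{and}\qquad\Gamma\ge M^2\ge2LM^3.$$

For $s\in I$ we have $\Pr[u>s]\le\Pr[u\in I]+\Pr[u>g(x)]$. Integrating (1) over $I$ therefore gives

$$\Pr[u\in I]\le\lambda|I|\big(\Pr[u\in I]+\Pr[u>g(x)]+2M^3\big)\le\tfrac12\Pr[u\in I]+12J|I|\,\Gamma .\qquad∎$$

**The construction.** In a piece $X$ with at least two vertices, let $v$ be a highest vertex, and put $\Delta=h(v)$ and $t=t(v)$. Apply Lemma 4, with fresh randomness, to

$$g=\frac{4f}{h(t)}-3 .$$

By (2), $g(o)=-3$, $g(t)=1$, and $g$ is $(32/\Delta)$-Lipschitz with respect to $d_X$. Cut $X$ into $\{g\le u\}$ and $\{g>u\}$. This is the cut with threshold $r=(u+3)h(t)/4\in(h(t)/2,h(t))$. Recurse on both pieces.

**The stretch.** Fix $N\in\{k,n\}$, a vertex $x$ with $\mu(x)\ge1/(2N)$, and a vertex $y\neq x$. Let $J=J_N$, and let $\gamma$ be a shortest $x$–$y$ path in $G$, of length $w$. Call a piece *small* if its maximum height $\Delta$ is at most $256J2^Jw$.

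Follow the pieces $V=X_0\supset X_1\supset\cdots$ containing $x$. Stop at the first one that is small or whose cut splits $\gamma$. That piece contains $\gamma$, so (4) gives $d_T(x,y)\le8\Delta$ for its maximum height $\Delta$.

Suppose $X_j$ contains $\gamma$ and is not small. The values of $g$ on $\gamma$ span an interval $I\ni g(x)$ with $|I|\le32w/\Delta\le1/(8J2^J)$. The cut splits $\gamma$ only if $u\in I$. Conditionally on the past, Lemma 4 gives

$$8\Delta\cdot\Pr[\gamma\text{ is split}]\le6144\,Jw\cdot\mathbb E\ln\frac{\mu(X_j)}{\mu(X_{j+1})}.$$

These logarithms are nonnegative, and their sum over $j$ is at most $\ln(1/\mu(x))\le\ln(2N)$. Adding the cost of stopping at a small piece,

$$\mathbb E\,d_T(x,y)\le2048\,J2^Jw+6144\,Jw\ln(2N)=O(\log N\log\log N)\,w .$$

Take $N=k$ when $x$ is a terminal, and $N=n$ in general. This proves Theorem 1. ∎

The construction makes $n-1$ cuts, each requiring shortest-path computations and one random real number.

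## 4. The optimal bound

We now prove Theorem 2, so $\mu$ is an arbitrary positive probability measure. From the preceding text we use only (1) and Section 2.

Three ingredients also appear in Hajiaghayi's proof of the $O(\log n)$ bound [H], which has priority for them. They are a geometrically increasing exponential rate, a mass test for eligible targets, and a dyadic grouping that makes ball masses telescope in the manner of [FRT]. Our mass test is local, so the charging works for each vertex separately and needs no averaging or duality. We also steer thresholds away from one heavy ball, in the spirit of the interval adjustment in [EFN].

### 4.1 The construction

Let $\delta=1/400$ and $\sigma_i=(14/15)^i\operatorname{diam}(G)$. In round $i=0,1,\dots$, process each current piece $X$ as follows, with $\sigma=\sigma_i$.

Among the vertices of height at most $2\sigma$, choose $z$ maximizing $\mu(B_X(z,\delta\sigma))$. The ball $A=B_X(z,3\delta\sigma)$ will not be split in this round.

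Set $U=X$. Call $v\in U$ *eligible* if

$$h(v)>\sigma\qquad\text{and}\qquad\mu\big(B_X(v,9h(v))\big)\le2^{h(v)/\sigma}\,\mu\big(B_U(v,h(v)/16)\big).\tag{5}$$

While an eligible vertex exists, do the following.

1. Take a highest eligible vertex $v$. In the piece $U$, form the target $t=t(v)$ and its function $f$. Put $H=h(t)$, so that $H>\sigma/2$.
2. If $A\subseteq U$, let $Z$ be the interval spanned by $f(A)$. Otherwise let $Z=\emptyset$. By (2), $|Z|\le24\delta\sigma<H/8$.
3. Sample an exponential variable $\xi$ of rate $16/\sigma$, conditioned to lie in $[0,H/8]$. Obtain $r$ by moving down from $3H/4$ a distance $\xi$, not counting distance inside $Z$. Thus $r\in(H/2,3H/4)\setminus Z$.
4. Cut at $r$. Set $W=\{f>r\}$ aside until the next round, and replace $U$ by $U\setminus W$.

Heights in $U$ do not change, by Lemma 3. Since $r\notin Z$, no cut splits $A$. Once $\sigma$ is small enough, every non-root vertex is eligible. So after boundedly many rounds all pieces are singletons. Let $T$ be the tree of links.

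**Lemma 5.** *Conditionally on the earlier rounds, a path $\gamma$ of length $w$ in $G[X]$ is split in this round with probability at most $320w/\sigma$.*

*Proof.* Consider a step at which $\gamma\subseteq U$. The values of $f$ on $\gamma$ span an interval of length at most $4w$, and $\gamma$ is split only if $r$ lies in it. For any $s$ in that interval, $r<s$ implies that $\gamma$ meets $W$. So (1) gives

$$\Pr[\gamma\text{ is split at this step}]\le\frac{64w}{\sigma}\Big(\Pr[\gamma\text{ meets }W]+2e^{-2H/\sigma}\Big).$$

The event that $\gamma\subseteq U$ and $\gamma$ meets $W$ occurs at most once in the round. It therefore suffices to show that the sum of $e^{-2H/\sigma}$ over all steps is always at most $2$.

A cut of type (a) reduces the height of the tip from $H$ to at most $3H/4$. A cut of type (b) leaves the tip unchanged. Since $H>\sigma/2$, the cuts of type (a) contribute at most $\sum_{j\ge0}e^{-(4/3)^j}<1$.

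In a cut of type (b), the target $t$ is itself eligible. By (2), we have $f\ge3H/4>r$ on its *core* $C_t=B_U(t,H/16)$. Each core is therefore removed, and the cores are disjoint.

Fix $j\ge0$, consider the targets of type (b) with $2^j<h(t)/\sigma\le2^{j+1}$, and let $Y$ be the union of their cores. Any two of them satisfy $d_X(t,t')\le2h(t)+2h(t')\le6h(t)$, so $Y\subseteq B_X(t,9h(t))$. By (5),

$$\sum_te^{-2h(t)/\sigma}\le e^{-2^j}\sum_t2^{-h(t)/\sigma}\le e^{-2^j}\sum_t\frac{\mu(C_t)}{\mu(Y)}\le e^{-2^j}.$$

Finally, $\sum_{j\ge0}e^{-2^j}<1$. ∎

### 4.2 The history of one vertex

Fix $x$. Let $X_i$ be its piece at the start of round $i$, and let $h_i$ be its height there. Put

$$a_i=h_i/\sigma_i,\qquad R_i=\max(h_i,\sigma_i),\qquad m_i(s)=\mu(B_{X_i}(x,s)).$$

The quantities $h_i$, $R_i$ and $m_i(s)$ are nonincreasing in $i$.

Call round $i$ *risky* if $a_i>2$, or if $B_{X_i}(x,\delta\sigma_i)$ is not contained in the protected ball $A$ of $X_i$. This is determined before the round's random choices are made.

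**Lemma 6.** *Let $\Lambda=840\log_2(1/\mu(x))$. In every execution,*

$$\sum_{i\text{ risky}}R_i/\sigma_i\le19\Lambda .$$

*Proof.* Call $i$ a *growth round* if

$$m_i(9R_i)\ge2^{R_i/(2\sigma_i)}\,m_{i+1}(R_i/800).\tag{6}$$

*Step 1: the sum of $R_i/\sigma_i$ over growth rounds is at most $\Lambda$.* Group the growth rounds by the label $\lfloor\log_2R_i\rfloor$. Since $\sigma_i$ decreases geometrically, a group whose last round is $i$ contributes at most

$$30\,\frac{R_i}{\sigma_i}\le60\log_2\frac{m_i(9R_i)}{m_{i+1}(R_i/800)}.$$

Suppose $i'$ is the last round of a group whose label is smaller by at least $14$. Then $i'>i$ and $9R_{i'}\le R_i/800$, so $m_{i'}(9R_{i'})\le m_{i+1}(R_i/800)$. The logarithms therefore telescope within each residue class of labels modulo $14$. All the masses lie in $[\mu(x),1]$, so the total is at most $14\cdot60\log_2(1/\mu(x))=\Lambda$.

*Step 2: a risky round with $a_i\le2$ is a growth round.* The balls of radius $\delta\sigma_i$ about $x$ and $z$ in $X_i$ are disjoint, since otherwise the first would lie in $A$. The second is at least as heavy as the first, by the choice of $z$. Both lie in $B_{X_i}(x,9\sigma_i)$, since $d_{X_i}(x,z)\le2h_i+2h(z)\le8\sigma_i$. Hence $m_i(9\sigma_i)\ge2m_i(\delta\sigma_i)$. As $\sigma_i\le R_i\le2\sigma_i$, this implies (6).

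*Step 3: if $a_i>1$ and $i$ is not a growth round, then $a_{i+1}\le\frac{15}{16}a_i$.* Consider the last set $U$ of the round that contains $x$. It contains $X_{i+1}$. If $x$ were ineligible in this $U$, the failure of (5) would imply (6). So $x$ is eligible, another cut is made, and that cut removes $x$. Its target has height at least $h_i/2$, because a highest eligible vertex was chosen. Lemma 3 gives $h_{i+1}\le\frac78h_i$, and $\frac78\cdot\frac{15}{14}=\frac{15}{16}$.

*Step 4: summation.* Let $c_i=a_i$ if $a_i>2$, and $c_i=0$ otherwise. Then $c_0=0$, and only finitely many $c_i$ are nonzero. We always have $a_{i+1}\le\frac{15}{14}a_i$, so $a_{i+1}>2$ forces $a_i>1$. Step 3 now gives

$$c_{i+1}\le\tfrac{15}{16}c_i+\tfrac{15}{14}a_i\cdot\mathbf 1[i\text{ is a growth round}].$$

Summing and using Step 1, we get $\sum_ic_i\le16\cdot\frac{15}{14}\Lambda\le18\Lambda$. The remaining risky rounds contribute at most $\Lambda$, by Steps 1 and 2. ∎

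### 4.3 Proof of Theorem 2

Let $\gamma$ be a shortest $x$–$y$ path, of length $w>0$. Whenever $\gamma\subseteq X_i$, inequality (4) gives

$$d_T(x,y)\le8h_i+4w.$$

Let $\tau$ be the first index with $\delta\sigma_\tau<w$.

Suppose $\gamma$ is first split in a round $i<\tau$. Then $\gamma\subseteq B_{X_i}(x,\delta\sigma_i)$, so the round is risky. Moreover $d_T(x,y)\le9R_i$. By Lemmas 5 and 6, these events contribute to $\mathbb E\,d_T(x,y)$ at most

$$\mathbb E\sum_{i\text{ risky}}9R_i\cdot\frac{320w}{\sigma_i}\le2880\cdot19\,\Lambda w .$$

Otherwise $\gamma\subseteq X_\tau$. Lemma 6 gives $a_\tau\le2+19\Lambda$, and $\sigma_\tau<400w$. Hence

$$d_T(x,y)\le3200(2+19\Lambda)w+4w .$$

Adding the two contributions gives $\mathbb E\,d_T(x,y)=O(1+\Lambda)\,w$, as required. ∎
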